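# The Bollobás–Scott bisection conjecture fails with every sublinear error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Scott conjectured that every graph has a bisection in which each vertex $v$ has at least $(d(v)-1)/2$ neighbours in the opposite part. Ji, Ma, Yan and Yu found counterexamples, and conjectured that the statement holds with $1$ replaced by a larger constant. We disprove this, even with the constant replaced by an arbitrary function that is $o(d(v))$. No constant suffices for regular graphs either, which disproves a 1978 conjecture of Häggkvist. For graphs on $n$ vertices, we show that the optimal additive error is $\Omega(n^{1/4})$ and $O(n^{2/5}\sqrt{\log n})$. The previous bounds were a constant and $O(\sqrt n)$.

## 1. Introduction

A *bisection* of a graph is a partition of its vertices into two parts whose sizes differ by at most one. Write $\mathrm{own}(v)$ and $\mathrm{opp}(v)$ for the numbers of neighbours of $v$ in its own part and in the opposite part. A bipartition is *$t$-unfriendly* if $\mathrm{opp}(v)\ge (d(v)-t)/2$ for all $v$. It is *$t$-friendly* if $\mathrm{own}(v)\ge (d(v)-t)/2$ for all $v$.

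A maximum cut is $0$-unfriendly, but need not be a bisection. Bollobás and Scott [1, Conjecture 8] conjectured that every graph has a $1$-unfriendly bisection. For regular graphs this had been conjectured by Häggkvist in 1978 (see [7]). Ji, Ma, Yan and Yu [7] showed that certain complete multipartite graphs have no $1$-unfriendly bisection. Their examples do have $2$-unfriendly bisections, and they proposed the following.

**Conjecture** ([7]). *There is a constant $c$ such that every graph has a $c$-unfriendly bisection.*

Ma and Wu [11], in a paper published in July 2026, describe this version as "equally important" and "widely open".

### Previous bounds

- Ma and Wu [11] proved that for every $\varepsilon>0$ there is $d_0$ such that every graph has a bisection with $\mathrm{opp}(v)\ge(1/4-\varepsilon)d(v)$ whenever $d(v)\ge d_0$. They proved the same for $\mathrm{own}(v)$.
- Li, Micha, Nikolov and Shah [10], studying envy-free partitions, obtained additive error $O(\sqrt n)$ for graphs on $n$ vertices.
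- Shah and Viswanathan [13] proved that every graph of maximum degree $\Delta\geq 2$ has a bisection with $|\mathrm{own}(v)-\mathrm{opp}(v)|=O(\sqrt{d(v)\log\Delta}+\log\Delta)$ for all $v$. Their pairing of the vertices, combined with the recent solution of the Komlós conjecture [3], gives $O(\sqrt\Delta)$.

To our knowledge, no unbounded lower bound was known.

### New results

**Theorem 1.** *For every integer $p\ge2$ there is $\eta>0$ with the following property. For every $W_0$ there is a bipartite graph in which every bisection has a vertex $v$ with either*

- *$d(v)=3p$ and $\mathrm{opp}(v)\le d(v)/3$, or*
- *$d(v)\ge W_0$ and $\mathrm{opp}(v)<(1/2-\eta)d(v)$.*

*Consequently, for every function $f(d)=o(d)$ there is a bipartite graph in which every bisection has a vertex with $\mathrm{opp}(v)<d(v)/2-f(d(v))$. Both statements also hold with $\mathrm{own}$ in place of $\mathrm{opp}$.*

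**Theorem 2.** *For every $t$ there is a regular graph with no $t$-unfriendly bisection, and a regular graph with no $t$-friendly bisection.*

**Theorem 3.** *Let $\tau(n)$ be the least $t$ such that every graph on $n$ vertices has a $t$-unfriendly bisection. There are constants $c,C>0$ such that, for all large $n$,*
$$c\,n^{1/4}\le\tau(n)\le C\,n^{2/5}\sqrt{\log n}.$$
*The same bounds hold for friendly bisections.*

Two questions remain open. We do not determine the exponent in Theorem 3. We also do not decide whether $1/4$ can be replaced by $1/2$ in the Ma–Wu theorem as stated above, where the bisection may depend on $\varepsilon$.

### Method

The bound of Shah and Viswanathan [13] rests on the following idea. A vertex whose neighbourhood is split almost evenly is *indifferent* between the parts, so it is satisfied wherever it is placed. A random balanced colouring can make all vertices nearly indifferent. This reduces a one-sided degree condition to a discrepancy problem.

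Our lower bounds go in the opposite direction. We build graphs in which balance *forces* indifference on a prescribed set system, and we choose a system of large discrepancy. The three obstructions we use are:

- a hypergraph that is not 2-colourable (compare Kühn and Osthus [8]);
- classes of odd size (compare [7]);
- a Hadamard matrix (compare [14]).

Making every vertex indifferent cannot beat $\sqrt n$. In a Paley graph all eigenvalues have absolute value $\Omega(\sqrt n)$, so every colouring has a vertex with $|\mathrm{own}(v)-\mathrm{opp}(v)|=\Omega(\sqrt n)$. For the upper bound we therefore use a min–max argument to find a nearly balanced fractional colouring of total variance $O(n^{4/5})$ in which every vertex is either nearly indifferent or already on the correct side. We then colour the indifferent vertices at random.

## 2. Notation

A bipartition is a colouring $x\colon V\to\{-1,1\}$. Put $x(S)=\sum_{v\in S}x_v$, and call $\varphi(v)=x(N(v))$ the *field* at $v$. Then
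$$\mathrm{own}(v)-\mathrm{opp}(v)=x_v\varphi(v).$$
Thus $x$ is a bisection if $|x(V)|\le1$, and is $t$-friendly if $x_v\varphi(v)\ge-t$ for all $v$.

A *class* is a set $Z$ of vertices with the same neighbourhood, and $\varphi(Z)$ denotes their common field. We use the following observation throughout.

> If $x_v\varphi(v)\ge -t$ on a class $Z$ and $|\varphi(Z)|>t$, then $Z$ is monochromatic, with colour $\operatorname{sign}\varphi(Z)$.

For a bisection $x$ of a graph $G$ and of its complement $\overline G$,
$$x_v\varphi_G(v)+x_v\varphi_{\overline G}(v)=x_v\,x(V)-1\in[-2,0].$$
So a $t$-friendly bisection of $G$ is $t$-unfriendly in $\overline G$, and a $t$-unfriendly bisection of $\overline G$ is $(t+2)$-friendly in $G$. It therefore suffices to prove the friendly versions of Theorems 2 and 3.

## 3. Proof of Theorem 1

Take a $2p$-uniform hypergraph with edges $e_1,\dots,e_m$ such that two distinct edges share at most one point, and every 2-colouring has a monochromatic edge. By the Hales–Jewett theorem [4], the combinatorial lines in $[2p]^N$ form such a hypergraph for large $N$.

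Let $Q_1,\dots,Q_m$ be disjoint sets of $p$ new points each. Put $S_i=e_i\cup Q_i$ and $A=\bigcup_iS_i$. Choose an integer $W>\max\{W_0,\,2|A|+2\}$. For each $i$, add a class $Z_i$ of
$$w_i=W(8p+9)^{i-1}$$
new vertices with neighbourhood $S_i$. This defines a bipartite graph $G$ with sides $A$ and $B=\bigcup_i Z_i$. Vertices of $B$ have degree $3p$, and vertices of $A$ have degree at least $W$. Put $\eta=W/(16\,e(G))$, which does not depend on $W$.

**Claim.** *If a colouring $x$ has $\mathrm{own}(v)\ge p+1$ on $B$ and $\mathrm{own}(a)\ge(1/2-\eta)d(a)$ on $A$, then $|x(B)|\ge W/2$.*

*Proof.* Put $z_i=x(Z_i)$ and $y_i=x(S_i)=\varphi(Z_i)$. On $B$ we have $x_v\varphi(v)\ge-(p-2)$. Some $e_i$ is monochromatic. For that $i$ we have $|y_i|\ge p$, so $Z_i$ is monochromatic.

Let $j$ be the largest index for which $Z_j$ is monochromatic. Then $|z_j|=w_j$, and $|y_i|\le p-2$ for $i>j$. Hence
$$\sum_iz_iy_i\le 3p\,w_j+3p\sum_{i<j}|z_i|+(p-2)\sum_{i>j}|z_i|.\tag{1}$$

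For $a\in A$ we have $x_a\varphi(a)\ge-2\eta d(a)$, and so $x_a\varphi(a)\ge|\varphi(a)|-4\eta d(a)$. Summing over the edges of $G$ from both sides gives
$$\sum_iz_iy_i=\sum_{a\in A}x_a\varphi(a)\ge\sum_{a\in A}|\varphi(a)|-\frac W4.\tag{2}$$

Now $\varphi(a)=\sum_{i:\,a\in S_i}z_i$. The points of $Q_i$ contribute $p|z_i|$ to $\sum_a|\varphi(a)|$. The points of $e_j$ contribute at least $2p\,w_j-\sum_{i\ne j}|z_i|$, because every other edge meets $e_j$ at most once. Thus
$$\sum_{a\in A}|\varphi(a)|\ge3p\,w_j+(p-1)\sum_{i\ne j}|z_i|.\tag{3}$$

Combining (1)–(3) gives $\sum_{i>j}|z_i|\le(2p+1)\sum_{i<j}|z_i|+W/4$. Since $\sum_{i<j}w_i\le w_j/(8p+8)$, we obtain
$$\sum_{i\ne j}|z_i|\le(2p+2)\sum_{i<j}w_i+\frac W4\le\frac{w_j}2.$$
Therefore $|x(B)|\ge w_j/2\ge W/2$. ∎

A bisection has $|x(B)|\le|A|+1<W/2$, so the Claim proves the first statement for $\mathrm{own}$. Reversing the colours on $A$ exchanges $\mathrm{own}$ and $\mathrm{opp}$ at every vertex and preserves $x(B)$. So the Claim, and hence the first statement, also holds for $\mathrm{opp}$.

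Finally, let $f(d)=o(d)$. Choose $p$ with $f(3p)<p/2$, and then $W_0$ with $f(d)\le\eta d$ for all $d\ge W_0$. This gives the second statement. ∎

## 4. Proof of Theorem 2

Fix an integer $t\ge1$ and put $K=4t^2+1$. Let $R$ be a large odd integer. Asymptotic notation in this section refers to $R\to\infty$ with $t$ fixed, uniformly over colourings.

### Construction

For $a\in[K]$ and $S\subseteq[K]$, put
$$D=R^3,\qquad m_a=3^aR^2,\qquad m(S)=\sum_{a\in S}m_a,\qquad \mu=m([K]),$$
$$M=\prod_{S\subseteq[K]}(D+m(S)),\qquad D'=2^{K-1}M-D-\mu.$$
The graph has three disjoint pieces.

1. A complete multipartite graph $\Gamma$. For each $S\subseteq[K]$, take $M/(D+m(S))$ parts of *type* $S$, each of size $D+m(S)$. Then delete one part of type $[K]$.
2. A complete tripartite graph $\Gamma'$. It has one part $Y$ of type $[K]$ and size $D'+\mu$, and two parts of type $\emptyset$ and size $D'$.
3. Independent sets $A_1,\dots,A_K$ with $|A_a|=m_a$.

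Join $A_a$ completely to every part of $\Gamma$ or $\Gamma'$ whose type contains $a$. There are no other edges.

This graph is regular of degree $d=2D'+\mu$. A vertex of $\Gamma$ has degree $|\Gamma|-D=2^KM-2D-\mu=d$. A vertex of $\Gamma'$ has degree $2D'+\mu$. A vertex of $A_a$ has $D'$ neighbours in $\Gamma$ and $D'+\mu$ in $\Gamma'$. We also have
$$|\Gamma|=(1+o(1))d,\qquad|\Gamma'|=(3/2+o(1))d,\qquad\mu=o(D),\qquad D=o(d).\tag{4}$$
In particular, every part has size at least $D$.

Suppose that $x$ is a $t$-friendly bisection. Put $s_a=x(A_a)$, $s(S)=\sum_{a\in S}s_a$ and $\rho=\max_a|s_a|$. Each $s_a$ is odd, so $\rho\ge1$. For a part $Z$ of type $S$ in $H\in\{\Gamma,\Gamma'\}$,
$$\varphi(Z)=x(H)-x(Z)+s(S).\tag{5}$$

### Step 1: balance forces indifference

Suppose $x(H)>2(\mu+t)$. A part of $H$ with $x(Z)\le\mu+t$ would have $\varphi(Z)>t$ by (5), and hence $x(Z)=|Z|>\mu+t$, a contradiction. So every part of $H$ has $x(Z)>\mu+t$. Then every part has field greater than $t$, and $H$ is monochromatic.

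By symmetry, each $H$ is either monochromatic or satisfies $|x(H)|\le2(\mu+t)$. Since $x$ is a bisection, (4) shows that neither $\Gamma$ nor $\Gamma'$ is monochromatic.

If some part had $|\varphi(Z)|>t$, then $|\varphi(Z)+x(Z)|>|Z|\ge D$. By (5), however, this quantity is $O(\mu)$. Thus every part satisfies
$$x(Z)=x(H)+s(S)+\xi_Z,\qquad|\xi_Z|=|\varphi(Z)|\le t.\tag{6}$$
Each $H$ has at least three parts, so summing (6) over them gives $|x(H)|\le\frac32(K\rho+t)$. Hence $x(H)$ and all the $x(Z)$ are $O(\rho)$.

### Step 2: the fields on the classes $A_a$

Let $q$ be the number of parts of $\Gamma$, so $q\to\infty$. Let $\mathbb E$ denote the average over these parts. Put $h_a(Z)=1$ if the type of $Z$ contains $a$, and $h_a(Z)=-1$ otherwise. Every type occurs $(1+o(1))M/D$ times, so
$$\mathbb E h_a=o(1),\qquad\mathbb E[h_ah_b]=\delta_{ab}+o(1).$$

Put $\theta_a=\mathbb E[h_a\xi]$. Applying Cauchy–Schwarz to $\sum_a\theta_a^2=\mathbb E[\xi\sum_a\theta_ah_a]$ gives
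$$\sum_a\theta_a^2\le t^2+o(1).\tag{7}$$
A part of type $S$ has $s(S)=\frac12\sum_b(1+h_b)s_b$. Therefore (6) yields
$$\varphi(A_a)=\frac q2\,\mathbb E[h_a\,x(Z)]+\frac{x(\Gamma)}2+x(Y)=\frac q4\bigl(s_a+2\theta_a+o(\rho)\bigr).\tag{8}$$
If $A_a$ is not monochromatic, then $|\varphi(A_a)|\le t$, and so
$$s_a=-2\theta_a+o(\rho).\tag{9}$$

### Step 3: the contradiction

Suppose no $A_a$ is monochromatic. Then (9) gives $\rho=O(1)$. Since the $s_a$ are odd, (7) and (9) give
$$K\le\sum_as_a^2\le4t^2+o(1),$$
which is false.

So there is a largest index $j$ for which $A_j$ is monochromatic. Then $\rho\ge m_j\to\infty$, and by (9) every non-monochromatic class has $s_a=o(\rho)$. Thus $\rho=m_j$, and (8) gives
$$\Bigl|\sum_am_a\varphi(A_a)\Bigr|\ge\frac q4\Bigl(m_j^2-\sum_{a<j}m_a^2-o(R^4)\Bigr)\ge qR^4.$$

On the other hand, regularity gives $\sum_v\varphi(v)=d\cdot x(V)$. By (4) and (6), the vertices of $\Gamma\cup\Gamma'$ contribute at most $3dt$ to this sum in absolute value. Since $d\le q(D+\mu)$,
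$$\Bigl|\sum_am_a\varphi(A_a)\Bigr|\le d+3dt=O(qR^3).$$
This is a contradiction for large $R$. ∎

## 5. The lower bound in Theorem 3

Let $t\ge2$ be a power of two. For every $n\ge Ct^4$, where $C$ is an absolute constant, we construct a graph on $n$ vertices with no $(t/2)$-friendly bisection. This proves the lower bound.

**Definition.** An *$(m,w)$-detector* is a graph $H$ with distinguished vertex sets $N_1,\dots,N_m$ that has the following property. Suppose a colouring $x$ of $H$ and numbers $r_1,\dots,r_m\in[-w,w]$ satisfy
$$x_v\Bigl(\varphi_H(v)+\sum_{i:\,v\in N_i}r_i\Bigr)\ge-t\qquad\text{for all }v\in V(H).\tag{10}$$
Then every $N_i$ is either *quiet*, meaning $|x(N_i)|\le t$, or *loud*, meaning $|x(N_i)|\ge3w$. Moreover, at least one $N_i$ is loud.

In the next two proofs, "field" means the expression in parentheses in (10).

**Lemma 4.** *For every integer $w\ge8t^2$ there is a $(16t^2,w)$-detector with $O(t^2w)$ vertices.*

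*Proof.* Put $K=8t^2$, and take a Hadamard matrix of order $K$ with columns indexed by a set $A$. For each row $h$, take the two sets $\{a:h_a=1\}$ and $\{a:h_a=-1\}$. Call these sets $S_1,\dots,S_{2K}$. For any colouring $x$ of $A$, the numbers $y_i=x(S_i)$ satisfy
$$\sum_iy_i^2\ge\frac12\sum_h\langle h,x\rangle^2=\frac{K^2}2.$$

For each $i$, add independent sets $P_i$ and $U_i$ of size $4w$. Join them completely to each other and to $S_i$. Put $N_i=U_i\cup S_i$.

Assume (10). The field on $P_i$ is $x(N_i)$, and the field on $U_i$ is $x(P_i)+y_i+r_i$. If $N_i$ is not quiet, then $P_i$ is monochromatic. The field on $U_i$ then has absolute value at least $4w-K-w>t$. So $U_i$ is monochromatic, and $|x(N_i)|\ge4w-K\ge3w$.

Suppose all the $N_i$ are quiet. Then $|x(U_i)+y_i|\le t$, so $U_i$ is not monochromatic, and therefore $|x(P_i)+y_i+r_i|\le t$. Summing (10) over $A$ gives
$$
\begin{aligned}
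-Kt&\le\sum_iy_i\bigl(x(P_i)+x(U_i)+r_i\bigr)\le\sum_i\bigl(-2y_i^2+2t|y_i|\bigr)\\
&\le\sum_i(t^2-y_i^2)\le2Kt^2-\frac{K^2}2=-2Kt^2,
\end{aligned}
$$
a contradiction. ∎

**Lemma 5.** *Let $L=4t$, and let $w\ge10t^2$ be an integer. An $(Lm,5w)$-detector can be extended to an $(m,w)$-detector by adding $O(Lmw)$ vertices.*

*Proof.* Divide the distinguished sets into $m$ groups of size $L$. For each group $N_1,\dots,N_L$, add independent sets $X_1,\dots,X_{L+2}$ with
$$|X_i|=4w+(L+1-i)(t+1)\quad(i\le L+1),\qquad|X_{L+2}|=2w.$$
All these sizes are at most $5w$. Join $X_i$ completely to $X_{i+1}$ for $i\le L+1$, and to $N_i$ for $i\le L$. The new distinguished set of this group is $X_{L+1}$.

Assume (10) in the new graph. Then (10) holds in the old graph with $r_i=x(X_i)$. So each old set has $|x(N_i)|\le t$ or $|x(N_i)|\ge15w$, and the latter occurs in some group.

Fix a group. Put $z_i=x(X_i)$ and $z_0=0$, and let $r\in[-w,w]$ be the number attached to $X_{L+1}$. The fields are
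$$z_{i-1}+z_{i+1}+x(N_i)\ \text{ on }X_i\ (i\le L),\qquad z_L+z_{L+2}+r\ \text{ on }X_{L+1},\qquad z_{L+1}\ \text{ on }X_{L+2}.$$
We make two observations.

(a) If $N_i$ is loud, then $X_i$ is monochromatic, since its field has absolute value at least $5w$.

(b) If $2\le i\le L+1$ and $X_{i-1}$ is monochromatic, then so is $X_i$. For $i\le L$ we may assume by (a) that $N_i$ is quiet. The field on $X_i$ then has absolute value at least $|X_{i-1}|-|X_{i+1}|-t=t+2$. For $i=L+1$, it has absolute value at least $4w-2w-w>t$.

Hence, in a group containing a loud old set, $X_{L+1}$ is monochromatic and therefore loud.

It remains to show that $X_{L+1}$ is quiet whenever it is not monochromatic. In that case, by (a) and (b), none of $X_1,\dots,X_L$ is monochromatic and all the $N_i$ in the group are quiet. So $|z_{i-1}+z_{i+1}|\le2t$ for $i=1,3,\dots,L-1$, which gives $|z_L|\le Lt$. Also $|z_L+z_{L+2}+r|\le t$, so
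$$|z_{L+2}|\le w+(L+1)t<2w.$$
Thus $X_{L+2}$ is not monochromatic, and $|z_{L+1}|\le t$. ∎

Start with the $(L^2,250t^2)$-detector of Lemma 4 and apply Lemma 5 twice. This gives a $(1,10t^2)$-detector $H$ with $O(t^4)$ vertices. Its distinguished set $N$ satisfies $|x(N)|\ge30t^2$ in every $t$-friendly colouring of $H$.

Add an independent set $P$ of size $t$, and an independent set $U$ of any size greater than $|V(H)|+t+1$. Join $P$ completely to $U\cup(V(H)\setminus N)$.

Suppose $x$ is a $(t/2)$-friendly bisection of this graph. The class $U$ is too large to be monochromatic, so $|x(P)|\le t/2$. Then $P$ is not monochromatic, so
$$|x(U)+x(V(H)\setminus N)|\le t/2.$$
Balance now gives $|x(N)|\le t+1$. But $|x(P)|\le t/2$ also shows that the restriction of $x$ to $H$ is $t$-friendly, so $|x(N)|\ge30t^2$. This is a contradiction. ∎

## 6. The upper bound in Theorem 3

Let $A$ be the adjacency matrix of a graph on $n$ vertices, with $n$ large. Put
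$$s=\lceil n^{2/5}\rceil,\qquad k=s^2,\qquad\mu=k/n,\qquad\sigma(x)=\sum_vx_v.$$
Then $4k<n\le s^{5/2}$. We need two spectral facts.

**(S1)** $A$ has at most $k$ eigenvalues greater than $n/s$, and at most $k/4$ greater than $2n/s$. This follows from $\operatorname{tr}A^2\le n^2$.

**(S2)** Every principal submatrix $B$ of order $m\ge4k$ has at least $2k+1$ eigenvalues greater than $-3s$. Indeed, its $2k$ largest eigenvalues sum to at most $\sqrt{2k}\,m$, by Cauchy–Schwarz. If all the others were at most $-3s$, then
$$0=\operatorname{tr}B\le\sqrt2\,sm-3s(m-2k)\le(\sqrt2-3/2)sm<0.$$

### 6.1 Min–max values

Let $\Omega$ be the manifold obtained from $(-1,1)^n\setminus\{0\}$ by identifying $x$ with $-x$. We identify subsets of $\Omega$ with symmetric sets, and functions on $\Omega$ with even functions. Let $\omega\in H^1(\Omega;\mathbb F_2)$ be the class of the double cover. Call $X\subseteq\Omega$ *$j$-essential* if the restriction of $\omega^j$ to $X$ is nonzero. The following facts are standard.

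**(T1)** A small sphere about $0$ in a linear subspace of dimension $j+1$ is $j$-essential, since its image is $\mathbb{RP}^j$.

**(T2)** A $j$-essential set meets every linear subspace of codimension at most $j$. Otherwise it has an odd map to $S^{j-1}$, and $\omega^j$ is pulled back from $H^j(\mathbb{RP}^{j-1};\mathbb F_2)=0$.

**(T3)** If $X$ is $j$-essential and $\varepsilon>0$, then $X\cap\{|\sigma|<\varepsilon\}$ is $(j-1)$-essential. Indeed, this set and $X\cap\{\sigma\ne0\}$ form an open cover of $X$, and $\omega$ vanishes on the second set. If $\omega^{j-1}$ vanished on the first, then the cup product $\omega^j$ would vanish on $X$.

For a function $F$ on $\Omega$, define
$$c_j(F)=\sup\{c:\{F\ge c\}\text{ is }j\text{-essential}\}.$$
These values are nonincreasing in $j$, and $|c_j(F)-c_j(F')|\le\sup|F-F'|$. The next lemma is a standard type of index estimate (compare [9]).

**Lemma 6.** *Let $F$ be smooth on $\Omega$, with $\{F\ge c\}$ compact for all $c>0$. If $c_j(F)>0$, then $F$ has a critical point with value $c_j(F)$ whose Hessian has at most $j$ positive eigenvalues and at least $j$ nonnegative eigenvalues.*

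*Proof.* Put $c=c_j(F)$, and suppose first that $F$ is a Morse function. For small $\varepsilon>0$, the set $X_-=\{F\ge c-\varepsilon\}$ is $j$-essential and $X_+=\{F\ge c+\varepsilon\}$ is not. Thus the restriction $H^j(X_-)\to H^j(X_+)$ is not injective, and $H^j(X_-,X_+)\ne0$.

Up to homotopy, $X_-$ is obtained from $X_+$ by attaching one cell for each critical point with value $c$. The dimension of the cell is the number of positive Hessian eigenvalues [12, §3]. So one of these points has exactly $j$ positive eigenvalues.

In general, approximate $F$ by Morse functions $F^{(i)}$ on $\Omega$, uniformly and together with the first two derivatives [5, Chapter 6]. Then $c_j(F^{(i)})\to c$. For large $i$, the sets used above lie in the compact set $\{F\ge c/2\}$, so the argument applies to $F^{(i)}$. A limit point of the resulting critical points has the required properties. ∎

### 6.2 A nearly balanced critical point

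We perturb a function near $\{\sigma=0\}$ to force a min–max critical point into that region. Irie, Marques and Neves [6] use a similar device for minimal hypersurfaces.

Choose a smooth even function $\beta\colon\mathbb R\to[0,2k]$ that equals $2k$ near $0$, vanishes outside $[-s/10,s/10]$, and satisfies $|\beta'|\le30s$. For $\theta\in[0,1]$, put
$$F_\theta(x)=\tfrac12x^{\mathsf T}(A+4sI)x+\mu\sum_v\ln(1-x_v^2)-\theta\,\beta(\sigma(x)).$$
This function is even, is nonpositive at $0$, and tends to $-\infty$ at the boundary of the cube. So it satisfies the compactness hypothesis of Lemma 6.

Write $c_j=c_j(F_0)$. The Hessian of $F_0$ at $0$ is $A+(4s-2\mu)I$, which has at least $2k+1$ positive eigenvalues by (S2). Hence $c_{2k}>0$, by (T1). By (S1) and (T2),
$$c_k\le\tfrac12(n/s+4s)\,n\le n^2/s\le k^2.$$
So there is an index $j$ with
$$k+1\le j\le2k-1,\qquad c_{j-1}-c_j\le\frac{k^2}{k-1}<2k.$$

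Near $\{\sigma=0\}$ we have $F_1=F_0-2k$. Therefore (T3) gives
$$c_j(F_1)\le c_{j-1}-2k<c_j.$$
The continuous function $\theta\mapsto c_j(F_\theta)$ thus takes every value in a nontrivial interval of positive numbers. By Sard's theorem, we can choose $\theta$ so that $c_j(F_\theta)$ is positive and is not a critical value of $F_0$.

Let $x$ be the critical point of $F_\theta$ given by Lemma 6. If $|\sigma(x)|>s/10$, then $F_\theta=F_0$ near $x$, contrary to the choice of $\theta$. Put $u_v=1-x_v^2$. Using also $\nabla F_\theta(x)=0$, we obtain
$$|\sigma(x)|\le\frac s{10},\qquad\Bigl|(Ax)_v-\frac{2\mu x_v}{u_v}\Bigr|\le34s\quad\text{for all }v.\tag{11}$$

### 6.3 Bounding the variance

On vectors orthogonal to the all-ones vector $\mathbf 1$, the Hessian of $F_\theta$ at $x$ has the same quadratic form as
$$A+4sI-\operatorname{diag}(D_v),\qquad\text{where}\quad D_v=\frac{2\mu(1+x_v^2)}{u_v^2}\in\Bigl[\frac{2\mu}{u_v^2},\frac{4\mu}{u_v^2}\Bigr].$$

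Let $U=\{v:D_v\le s\}$, and suppose $|U|\ge4k$. Apply (S2) to the submatrix indexed by $U$, and intersect the resulting subspace with $\mathbf 1^\perp$. The Hessian is then positive definite on a subspace of dimension $2k>j$, contrary to Lemma 6. So $|U|<4k$. For $v\notin U$ we have $u_v^2<4\mu/s=4s/n$. Hence
$$\sum_vu_v\le4k+2\sqrt{sn}\le6k.\tag{12}$$

Now let $T=\{v:D_v\le3n/s\}$. Consider the vectors that vanish on $T$, are orthogonal to $\mathbf 1$, and are orthogonal to all eigenvectors of $A$ with eigenvalue greater than $2n/s$. The Hessian is negative definite on this subspace, because $2n/s+4s-3n/s<0$. By (S1), the subspace has codimension at most $|T|+1+k/4$. The Hessian has at least $j\ge k+1$ nonnegative eigenvalues, so $|T|\ge3k/4$.

For $v\in T$ we have
$$u_v^2\ge\frac{2\mu s}{3n}=\frac{2s^3}{3n^2}\ge\frac2{3s^2},$$
so $u_v\ge0.8/s$. Put $J=\{v:u_v\ge s/(10n)\}$. Then $T\subseteq J$, and
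$$\sum_{v\in J}u_v\ge0.6\,s.\tag{13}$$

By (11), vertices in $J$ are nearly indifferent, and the others are nearly satisfied with their signs:
$$|(Ax)_v|\le54s\quad(v\in J),\qquad\operatorname{sign}(x_v)\,(Ax)_v\ge-34s\quad(v\notin J).\tag{14}$$

### 6.4 Random rounding

Obtain $x'$ from $x$ by replacing $x_v$ with $\operatorname{sign}(x_v)$ for each $v\notin J$. Since $1-|x_v|\le u_v$, we have $\|x'-x\|_1\le s/10$, and so $|\sigma(x')|\le s/5$.

Put $\rho=\sigma(x')/\sum_{v\in J}u_v$. By (13), $|\rho|\le1/3$. Define $y_v=x_v-\rho u_v$ for $v\in J$, and $y_v=x'_v$ otherwise. As $u_v\le2(1-|x_v|)$, we have $y\in[-1,1]^n$. Moreover, using (12),
$$\sigma(y)=0,\qquad\|y-x\|_1\le s,\qquad\sum_v(1-y_v^2)\le2\sum_vu_v\le12k.$$

Choose independent signs $X_v$ with $\mathbb EX_v=y_v$. The number of positive signs has mean $n/2$. By Darroch's theorem [2], a mode of a sum of independent Bernoulli variables differs from the mean by less than $1$. Hence $X$ is a bisection with probability at least $1/(n+1)$.

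Each $(A(X-y))_v$ is a sum of independent centred variables, bounded by $2$ in absolute value, with total variance at most $12s^2$. For large $n$, Bernstein's inequality gives
$$\Pr\bigl[\,|(A(X-y))_v|>10s\sqrt{\ln n}\,\bigr]\le2n^{-4}.$$
Since $2n^{-3}<1/(n+1)$, some outcome $X$ is a bisection with
$$\|AX-Ax\|_\infty\le s+10s\sqrt{\ln n}.$$
We have $X_v=\operatorname{sign}(x_v)$ for $v\notin J$. Therefore (14) gives
$$X_v(AX)_v\ge-55s-10s\sqrt{\ln n}\qquad\text{for every }v.$$
So $X$ is an $O(n^{2/5}\sqrt{\log n})$-friendly bisection. This completes the proof of Theorem 3. ∎
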